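\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\def\d{{\rm d}}
\def\F{\mathcal{F}}
\def\pf{\noindent {\it Proof.} }
\numberwithin{equation}{section}
\renewcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}

\begin{document}
\begin{center}
{\Large\bf Where the Eulerian Distribution on Involutions\\[10pt] is Log-concave}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm {\small \noindent{\bf Abstract.}
Write $I_{n,k}$ for the number of involutions on $n$ letters having $k$ descents. Brenti conjectured that $I_{n,k}^2\geq I_{n,k-1}I_{n,k+1}$, which is known to fail at $k=1$. We prove that for large $n$ the inequality fails at precisely the first and last $(\kappa+o(1))\sqrt n$ indices, where $\kappa=0.5049\ldots$, and that $\sum_kI_{n,k}t^k$ has $(2+o(1))\sqrt n$ non-real zeros. On every conjugacy class of the symmetric group, log-concavity and real-rootedness hold with $O(\sqrt n)$ exceptions. These results rest on a general theorem: if a real polynomial $F$ of degree $n$ has all its zeros in $|x|\leq R$, where $R\geq1$, then the numerator of $\sum_m F(m)t^m$ has $O(R)$ non-real zeros, and its coefficients are log-concave apart from $O(R)$ terms at each end.}

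\section{Introduction}
A sequence $a_0,a_1,\ldots,a_n$ is {\it log-concave at $k$} if $a_k^2\geq a_{k-1}a_{k+1}$, and {\it log-concave} if this holds at every interior index. For positive sequences, log-concavity implies unimodality, and it follows in turn when $\sum a_kt^k$ has only real zeros. Once a sequence is known to be unimodal, it is natural to ask how much of the two stronger properties is true.

Denote by $\d(\pi)$ the number of indices $i$ with $\pi(i)>\pi(i+1)$, for $\pi$ in the symmetric group $\mathfrak S_n$. Over the whole group, the generating polynomial of $\d$ has only real zeros. Let
$$
I_n(t)=\sum_kI_{n,k}t^k\quad\text{and}\quad J_n(t)=\sum_kJ_{n,k}t^k
$$
be its generating polynomials over the involutions and over the fixed-point free involutions. Whenever $J_n$ appears, $n$ is even. Strehl~\cite{Strehl} showed that $I_{n,k}=I_{n,n-1-k}$ and $J_{n,k}=J_{n,n-k}$, and Brenti (see \cite{Dukes}) conjectured that $I_{n,k}$ is log-concave in $k$. Guo and Zeng~\cite{GZ} proved that both sequences are unimodal and observed that the polynomials can have non-real zeros. Their $\gamma$-positivity conjectures were confirmed by Wang~\cite{Wang}. Brenti's conjecture, however, was refuted by Barnabei, Bonetti and Silimbani~\cite{BBS}. Table~\ref{tab} shows the inequality breaking down at $k=1$.

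\begin{table}[h]
\caption{Brenti's inequality at $k=1$.\label{tab}}
\begin{center}{\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
$n$ & $I_{n,0}$ & $I_{n,1}$ & $I_{n,2}$ & $I_{n,1}^2-I_{n,0}I_{n,2}$\\\hline
37 & 1 & 342 & 113544 & $3420$\\\hline
38 & 1 & 361 & 128592 & $1729$\\\hline
39 & 1 & 380 & 145141 & $-741$\\\hline
40 & 1 & 400 & 163381 & $-3381$\\\hline
\end{tabular}}
\end{center}
\end{table}

This leaves open whether the conjecture is essentially false or essentially true. Descents are asymptotically normal on conjugacy classes \cite{Fulman,KL}, but such limit theorems do not compare neighbouring coefficients. To our knowledge, neither the extent of the failure nor the number of non-real zeros has been determined.

We answer both questions for large $n$. The sequences $I_{n,k}$ and $J_{n,k}$ fail to be log-concave exactly on an initial and a final segment, each of length $(0.5049\ldots+o(1))\sqrt n$ (Theorem~\ref{thm:lc}). Each of the two polynomials has $(2+o(1))\sqrt n$ non-real zeros (Theorem~\ref{thm:zeros}). Up to a constant factor, no conjugacy class behaves worse (Theorem~\ref{thm:class}).

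We start from the identities
\begin{equation}\label{eq:gf}
\frac{tI_n(t)}{(1-t)^{n+1}}=\sum_{m\geq0}F_n(m)t^m,\qquad
\frac{J_n(t)}{(1-t)^{n+1}}=\sum_{m\geq0}G_n(m)t^m
\end{equation}
of D\'esarm\'enien and Foata~\cite{DF} and Gessel and Reutenauer~\cite{GR}, valid for $n\geq1$, in which
\begin{equation}\label{eq:FG}
\sum_{n\geq0}F_n(x)u^n=(1-u)^{-x}(1-u^2)^{-x(x-1)/2},\quad
G_n(x)=\binom{\frac{x(x+1)}2+\frac n2-1}{n/2}.
\end{equation}
The zeros of $F_n$ and $G_n$ have modulus at most $\sqrt n$, and Theorem~\ref{thm:main} shows that such a bound alone limits the number of exceptions, for any polynomial. That theorem is a quantitative counterpart of results of Brenti~\cite{Brenti} and Wagner~\cite{Wagner}, by which the numerator of $\sum F(m)t^m$ is real-rooted when the zeros of $F$ lie in $[-1,0]$. Real-rootedness is also known in fixed degree after a large dilation \cite{BS,BW}. On the other hand, Br\"and\'en, Ferroni and Jochemko~\cite{BFJ} found a polynomial none of whose powers has a log-concave numerator, so exceptions occur even when the zeros stay bounded.

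Section~2 proves the general theorem. It combines the Grace--Walsh--Szeg\H{o} theorem with two classical methods: saddle points, used for log-concavity as in \cite{OR}, and partial fractions, used for the zeros of Eulerian polynomials in \cite{Sobolev}. Section~3 treats involutions, Section~4 treats conjugacy classes, and the last section lists what remains open.

\section{Polynomials whose zeros lie in a disc}
For a real polynomial $F$ of degree $n\geq1$, define its {\it numerator} $h(t)=\sum_{k=0}^nh_kt^k$ by
\begin{equation}\label{eq:h}
\F(t):=\sum_{m\geq0}F(m)t^m=\frac{h(t)}{(1-t)^{n+1}},\qquad
h_k=\sum_{l=0}^k(-1)^l\binom{n+1}{l}F(k-l).
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $F$ be a real polynomial of degree $n$ with positive leading coefficient, all of whose complex zeros have modulus at most $R$, where $R\geq1$. Then
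\begin{itemize}
\item[\rm(i)] $h(t)$ has at least $n-CR$ distinct negative zeros;
\item[\rm(ii)] $h_k>0$ and $h_k^2>h_{k-1}h_{k+1}$ whenever $CR\leq k\leq n-CR$.
\end{itemize}
\end{thm}

In this section $F=\prod_{l=1}^n(x-\zeta_l)$ is monic and all implied constants are absolute. We need three lemmas. The first concerns the individual terms of $\F$. Put $\sigma_x=F'(x)/F(x)=\sum_l(x-\zeta_l)^{-1}$. For $x\geq2R$ this is a decreasing function of $x$, since $\operatorname{Re}(x-\zeta_l)^{-2}>0$, and
\begin{equation}\label{eq:sigma}
\sigma_x=\bigl(1+O(R/x)\bigr)\,n/x.
\end{equation}

\begin{lem}\label{lem:edge}
There is an absolute constant $C_0$ such that, for $k\geq C_0R$ and $k+j\geq0$,
$$
|F(k+j)|\,e^{-j\sigma_k}\leq F(k)\exp\Bigl(-\frac n4\min\Bigl\{\frac{j^2}{k^2},\frac{|j|}{2k}\Bigr\}\Bigr).
$$
\end{lem}
\pf Let $v=j/k\geq-1$ and $w_l=j/(k-\zeta_l)$. Then $F(k+j)/F(k)=\prod(1+w_l)$, $\sum w_l=j\sigma_k$, and $|w_l-v|\leq\delta|v|$ with $\delta=1/(C_0-1)$. It suffices to show, for small $\delta$ and $|w-v|\leq\delta|v|$, that
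$$
\log|1+w|-\operatorname{Re}w\leq-\tfrac14\min\{v^2,|v|/2\}.
$$
For $|v|\leq1/2$ the left side is at most $-v^2/3+O(\delta v^2)$. For $v\geq1/2$ it is at most $\log(1+v)-v+2\delta v\leq(2\delta-1/6)v$. For $-1\leq v\leq-1/2$ it is at most $\log(1/2+\delta)+1/2+\delta\leq-1/8$. \qed

Next define a real polynomial $\phi$, of degree at most $n-1$ and with $\phi(0)=1$, by
$$
\widehat F(s):=\int_0^\infty\bigl(F(x)-F(0)\bigr)e^{-sx}\,dx=\frac{n!\,\phi(s)}{s^{n+1}},
$$
and put $S=n/(8R)$ and $\beta=4/S^2$.

\begin{lem}\label{lem:phi}
The polynomial $\phi$ has no zero in $|s|\leq S$. Consequently, for $|s|\leq S/2$,
\begin{equation}\label{eq:phi1}
|\phi(s)|\geq2^{-n},\qquad(\log\phi)^{(r)}(s)=O(n/S^r)\quad(r=1,2,3),
\end{equation}
and for real $\sigma,\tau$ with $|\sigma|\leq S/2$,
\begin{equation}\label{eq:phi2}
(1-\beta\tau^2)^{n-1}\leq\left|\frac{\phi(\sigma+i\tau)}{\phi(\sigma)}\right|^2\leq(1+\beta\tau^2)^{n-1},
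\end{equation}
where the lower bound requires $\beta\tau^2\leq1$.
\end{lem}
\pf If $|x|>2R$, then $|F(x)|>R^n\geq|F(0)|$. Hence $F(x)-F(0)=\prod(x+z_l)$ with $|z_l|\leq2R$, and
$$
\phi(s)=\sum_{j=0}^n\frac{e_j(z_1,\ldots,z_n)}{\binom nj}\,\frac{s^j}{j!},
$$
where $e_j$ is the elementary symmetric polynomial. The Grace--Walsh--Szeg\H{o} theorem \cite[Section~3.4]{RS} states that if a symmetric polynomial is affine in each variable, then any value it takes at points $z_1,\ldots,z_n$ of a closed disc is also taken at $(z,\ldots,z)$ for some $z$ in that disc. So for $|s|\leq S$ we have $\phi(s)=\sum_{j\leq n}w^j/j!$ for some $w$ with $|w|\leq n/4$. This is nonzero, because
$$
\sum_{j>n}\frac{|w|^j}{j!}\leq\frac{(n/4)^n}{3\,n!}<(e/4)^n<e^{-n/4}\leq|e^w|.
$$

Thus $\phi(s)=\prod(1-s/s_l)$ with at most $n-1$ factors and $|s_l|>S$, which gives \eqref{eq:phi1}. The quotient in \eqref{eq:phi2} is a product of factors $1+i\tau a$ with $a=1/(\sigma-s_l)$ and $|a|^2\leq\beta$. A real $a$ contributes $1+\tau^2a^2$ to the squared modulus. A conjugate pair has product $1-\tau^2|a|^2+2i\tau\operatorname{Re}a$, whose modulus lies between $1-\tau^2|a|^2$ and $1+\tau^2|a|^2$. \qed

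We shall twice use the function
$$
W(y)=\Bigl(\frac{1+y/2}{1+y}\Bigr)^{(n-1)/2}\frac1{1+y}.
$$
Since $(1+y)/(1+y/2)\geq1+y/4\geq e^{y/5}$ for $0\leq y\leq2$, it satisfies
\begin{equation}\label{eq:W}
W(y)\leq e^{-(n-1)y/10}\quad(0\leq y\leq2),\qquad W(y)\leq(2/3)^{(n-1)/2}y^{-1}\quad(y\geq2).
\end{equation}

\begin{lem}\label{lem:bulk}
There is an absolute constant $c>0$ such that, if $1\leq\lambda\leq\min\{cS,\,2.1\sqrt n\}$, then $h$ has at least
$$
\frac n2-\frac n\lambda-O\Bigl(1+\frac{\lambda R^2}n\Bigr)
$$
distinct zeros in the interval $(-1,-e^{-\lambda})$.
\end{lem}
\pf We take $c$ small, which forces $S$ and $n$ to be large. The partial fraction expansion of $1/(1-e^{-s})$ gives $\sum_mm^le^{-sm}=l!\sum_{j\in\mathbb Z}(s+2\pi ij)^{-l-1}$ for $l\geq1$. Hence, for $0<\sigma\leq\lambda$,
\begin{equation}\label{eq:poisson}
\F(-e^{-\sigma})=\frac{F(0)}{1+e^{-\sigma}}+2\sum_{j\geq0}\operatorname{Re}\widehat F\bigl(\sigma+(2j+1)\pi i\bigr).
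\end{equation}

We show that the term $j=0$ dominates. Let $b=\sigma^2+\pi^2$, so that $b\leq5n$ and $\beta b\leq1/4$. For $j\geq1$ put $\tau=(2j+1)\pi$ and $y_j=(\tau^2-\pi^2)/b=4\pi^2j(j+1)/b$. Then
$$
\frac{1+\beta\tau^2}{1-\beta\pi^2}\leq1+2\beta b\,y_j\leq1+\frac{y_j}2,
$$
so \eqref{eq:phi2} yields $|\widehat F(\sigma+i\tau)|\leq W(y_j)|\widehat F(\sigma+i\pi)|$. By \eqref{eq:W},
$$
\sum_{j\geq1}W(y_j)\leq\sum_{j\geq1}e^{-3j(j+1)/4}+O\bigl(n(2/3)^{n/2}\bigr)<\frac12.
$$
Also $|F(0)|\leq R^n$, so with $s=\sigma+i\pi$ the bound \eqref{eq:phi1} gives
$$
|F(0)/\widehat F(s)|\leq|s|\,\bigl(e|s|/(4S)\bigr)^n<1/2.
$$
Therefore $\F(-e^{-\sigma})$ has the sign of $\widehat F(\sigma+i\pi)$ whenever the latter is real.

Now let $\sigma$ run from $0$ to $\lambda$. The argument of $(\sigma+i\pi)^{-n-1}$ increases by at least $\pi(n+1)(1/2-1/\lambda)$. The argument of $\phi(\sigma+i\pi)$ has derivative $\operatorname{Im}(\log\phi)'(\sigma+i\pi)$. This is $O(n/S^2)=O(R^2/n)$ by \eqref{eq:phi1}, because $(\log\phi)'$ is real on the real axis. At the points where the argument of $\widehat F(\sigma+i\pi)$ first reaches successive multiples of $\pi$, the signs of $\F(-e^{-\sigma})$ alternate. Counting these points proves the lemma. \qed

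\noindent{\it Proof of Theorem~\ref{thm:main}.}
The polynomial $(-1)^nF(-x-1)$ has numerator $t^nh(1/t)$, and its zeros have modulus at most $2R$. So it is enough to find $n/2-O(R)$ zeros in $(-1,0)$, and to prove (ii) for $k\leq n/2$.

\medskip
(i) We may assume $cS\geq1$, as otherwise $n=O(R)$. Let $k_0=\lceil C_1R\rceil$ with $C_1$ a large absolute constant, and let $K=\lfloor\sqrt n/2\rfloor$. There are two cases.
\begin{itemize}
\item If $k_0\geq K$, then $\sqrt n=O(R)$. Lemma~\ref{lem:bulk} with $\lambda=\min\{cS,2.1\sqrt n\}$ gives $n/2-O(R)$ zeros.
\item If $k_0<K$, consider $k_0\leq k\leq K$, so that $n/k^2\geq4$. By Lemma~\ref{lem:edge},
$$
\sum_{m\neq k}\frac{|F(m)|e^{-m\sigma_k}}{F(k)e^{-k\sigma_k}}
\leq2\sum_{j\geq1}e^{-j^2}+2\sum_{j\geq1}e^{-j\sqrt n/4}<1.
$$
Thus $\F(-e^{-\sigma_k})$ has sign $(-1)^k$, and there are at least $K-k_0$ zeros in $(-e^{-\sigma_K},0)$. By \eqref{eq:sigma}, Lemma~\ref{lem:bulk} applies with $\lambda=\sigma_K$, and $n/\lambda=K+O(R)$. It supplies $n/2-K-O(R)$ further zeros.
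\end{itemize}

(ii) It suffices to show that along any sequence of data $(F,R,k)$ with $k\leq n/2$ and $k/R\to\infty$, the inequalities eventually hold. Along such a sequence $n$ and $S$ tend to infinity. Put
$$
E(s)=\frac{1-e^{-s}}s,\qquad H(s)=n!\,E(s)^{n+1}\phi(s).
$$
The function $\sum_{0\leq l\leq x}(-1)^l\binom{n+1}l\bigl(F(x-l)-F(0)\bigr)$ is continuous, is supported on $[0,n+1]$, and has Laplace transform $H$. Since $H$ is integrable on vertical lines, Fourier inversion gives, for every real $\sigma$ and every integer $m\geq0$,
\begin{equation}\label{eq:inv}
h_m=(-1)^m\binom nmF(0)+\frac1{2\pi}\int_{-\infty}^\infty H(\sigma+i\tau)e^{m(\sigma+i\tau)}\,d\tau .
\end{equation}

We first choose $\sigma$. By \eqref{eq:phi1}, for $|\sigma|\leq S/2$,
$$
-(\log H)'(\sigma)=(n+1)\Bigl(\frac1\sigma-\frac1{e^\sigma-1}\Bigr)+O(R).
$$
This exceeds $n/2$ at $\sigma=-1$, and is less than $k$ at $\sigma=2(n+1)/k=o(S)$. Fix a point $\sigma$ between these two with $(\log H)'(\sigma)=-k$, and put $b=12+\sigma^2$. Then $b=o(S^2)$.

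Next we bound $H$ on the vertical line through $\sigma$. We have
$$
\left|\frac{E(\sigma+i\tau)}{E(\sigma)}\right|^2=\frac{\sigma^2+a\tau^2}{\sigma^2+\tau^2},\qquad
a=\Bigl(\frac{\sin(\tau/2)}{\tau/2}\Bigr)^2\Bigl(\frac{\sigma/2}{\sinh(\sigma/2)}\Bigr)^2.
$$
The inequalities $\sin^2x\leq x^2/(1+x^2/3)$ and $\sinh^2x\geq x^2(1+x^2/3)$ give $a\leq12/(b+\tau^2)$. So the quotient is at most $b/(b+\tau^2)$. Eventually $\beta\leq1/(2b)$, and then \eqref{eq:phi2} gives
\begin{equation}\label{eq:dom}
|H(\sigma+i\tau)/H(\sigma)|\leq W(\tau^2/b)\qquad(\tau\in\mathbb R).
\end{equation}

The function $(\log E)''(\sigma)=\sigma^{-2}-(2\sinh(\sigma/2))^{-2}$ lies between two positive multiples of $1/b$. Also $(\log E)'''(\sigma+i\tau)=O(b^{-3/2})$ for $|\tau|\leq\sqrt b/2$. By \eqref{eq:phi1}, it follows that $V:=(\log H)''(\sigma)\asymp n/b$, and that $(\log H)'''=O(nb^{-3/2})$ on the same segment. Set
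$$
\chi(\theta)=e^{ik\tau}H(\sigma+i\tau)/H(\sigma),\qquad\tau=\theta/\sqrt V.
$$
For fixed $\theta$, Taylor's formula gives $\log\chi(\theta)=-\theta^2/2+O(|\theta|^3/\sqrt n)$. By \eqref{eq:W} and \eqref{eq:dom}, $|\chi(\theta)|\leq e^{-c'\theta^2}$ for $\tau^2\leq2b$, with an absolute $c'>0$. The integral of $|\chi|$ over the remaining $\theta$ is $O(\sqrt n\,(2/3)^{n/2})$. As $V=O(n)$, dominated convergence shows that
\begin{equation}\label{eq:clt}
\int_{-\infty}^\infty\bigl(1+\min\{\theta^2,V\}\bigr)\,\bigl|\chi(\theta)-e^{-\theta^2/2}\bigr|\,d\theta\longrightarrow0.
\end{equation}

For $j=0,\pm1$ let $v_j=2\pi\sqrt V\,h_{k+j}e^{-(k+j)\sigma}/H(\sigma)$. The first term of \eqref{eq:inv}, multiplied by $e^{-m\sigma}$, has modulus at most $R^n(1+e^{-\sigma})^n\leq(4R)^n$. On the other hand, $H(\sigma)\geq n!\,2^{-n}(1+|\sigma|)^{-n-1}$. Since $1+|\sigma|=o(S)$, we obtain
$$
v_j=\int_{-\infty}^\infty\chi(\theta)e^{ij\theta/\sqrt V}\,d\theta+O(2^{-n}).
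$$
Put $\varepsilon=\min\{1,1/V\}$ and $\bar v=(v_1+v_{-1})/2$. Note that $1/\varepsilon=O(n)$ and
$$
0\leq1-\cos(\theta/\sqrt V)\leq2\varepsilon\bigl(1+\min\{\theta^2,V\}\bigr).
$$
Hence \eqref{eq:clt} yields
$$
v_0=\sqrt{2\pi}+o(1),\qquad v_0-\bar v=\sqrt{2\pi}\,\bigl(1-e^{-1/(2V)}\bigr)+o(\varepsilon).
$$
Since $\varepsilon/3\leq1-e^{-1/(2V)}\leq1$, eventually $|\bar v|<v_0$. Then $v_0>0$ and $v_1v_{-1}\leq\bar v^2<v_0^2$, which is (ii). \qed

\section{Log-concavity and zeros of $I_n(t)$ and $J_n(t)$}
We treat the two families together. In this section $F$ is either $F_n$ or $G_n$, so that $h$ is $tI_n(t)$ or $J_n(t)$ by \eqref{eq:gf}. In both cases $F$ has degree $n$ and positive leading coefficient, with $F(0)=0$, $F(1)=1$ and $F(2)\geq n^2/8$.

\begin{lem}\label{lem:roots}
Every zero $\zeta$ of $F$ satisfies $\operatorname{Re}\zeta\leq0$ and $|\zeta|\leq\sqrt n$.
\end{lem}
\pf The polynomial $G_n$ is a constant multiple of $\prod_{j<n/2}(x^2+x+2j)$, so the claim holds for it. Differentiating \eqref{eq:FG} in $u$ gives the recurrence of \cite{GZ},
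$$
nF_n=xF_{n-1}+(x^2+n-2)F_{n-2}.
$$
Thus the polynomials $p_n(y)=i^{-n}F_n(iy)/y$ satisfy $p_1=1$, $p_2=y$ and
$$
np_n=yp_{n-1}+(y^2-n+2)p_{n-2}\qquad(n\geq3).
$$
By induction $p_n$ has degree $n-1$, is even or odd, and is positive for $y\geq\sqrt{n-1}$.

We claim that $p_n$ has $n-1$ real zeros, strictly interlaced by those of $p_{n-1}$. Assume this for $n-1$. Each zero $y$ of $p_{n-1}$ has $y^2<n-2$, so $p_n(y)$ and $p_{n-2}(y)$ have opposite signs. Hence $p_n$ alternates in sign at these zeros and is negative at the largest one. This gives a zero of $p_n$ in each gap, one to the right, and by parity one to the left. The claim follows, and so the zeros of $F_n$ are purely imaginary with modulus less than $\sqrt n$. \qed

Let $L=\log F$, which is holomorphic for $\operatorname{Re}x>0$. Its shape on the scale $\sqrt n$ is given by
$$
g(\mu)=\tfrac12\bigl[(1+\mu^2)\log(1+\mu^2)-\mu^2\log\mu^2\bigr].
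$$
The derivatives of $g$ are
$$
g'=\mu\log(1+\mu^{-2}),\quad g''=\log(1+\mu^{-2})-\frac2{1+\mu^2},\quad g'''=\frac{2(\mu^2-1)}{\mu(1+\mu^2)^2}.
$$
Since $g''(0^+)=+\infty$ and $g''(+\infty)=0$, the function $g''$ has a unique positive zero
$$
\kappa=0.5049\ldots
$$
It is positive on $(0,\kappa)$ and negative on $(\kappa,\infty)$, and $g'''(\kappa)<0$.

\begin{lem}\label{lem:L}
Let $n\to\infty$.
\begin{itemize}
\item[\rm(a)] For fixed $M$, uniformly for $1\leq x\leq M\sqrt n$, we have $L(x)=ng(x/\sqrt n)+O(x\log n)$.
\item[\rm(b)] For each $r\geq0$, locally uniformly for $\mu>0$, we have $L^{(r)}(\mu\sqrt n)=n^{1-r/2}(g^{(r)}(\mu)+o(1))$.
\item[\rm(c)] There is $\eta>0$ such that $L(k+1)-2L(k)+L(k-1)\geq1$ for all large $n$ and all integers $2\leq k\leq\eta\sqrt n$.
\end{itemize}
\end{lem}
\pf For an integer $m\geq1$ put $B=\binom m2$ and $p=\lfloor n/2\rfloor$. Using $(1-u)^{-1}=(1+u)/(1-u^2)$ in \eqref{eq:FG}, we find in both cases that
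$$
\binom{B+p}p\leq F(m)\leq2^m\binom{B+m+p}p.
$$
Stirling's formula gives (a) at integers. It follows for real $x$ because $L$ is increasing and $ng(x/\sqrt n)$ has derivative $O(x\log n)$.

By Lemma~\ref{lem:roots}, $\operatorname{Re}L'>0$ on the right half-plane. Suppose that functions $\ell_n$ are holomorphic there, are real on the real axis, have $\operatorname{Re}\ell_n'>0$, and converge at each positive real point. By Harnack's inequality $\ell_n'(1)=O(\ell_n(2)-\ell_n(1))$, so the $\ell_n'$ are locally bounded. By Vitali's theorem the $\ell_n$ converge locally uniformly, with all their derivatives. Applying this to $\ell_n(\mu)=L(\mu\sqrt n)/n$ gives (b).

If (c) fails, the second difference is less than $1$ along a sequence with $n\to\infty$ and $k/\sqrt n\to0$. After passing to a subsequence, there are two cases.
\begin{itemize}
\item Suppose $k$ is constant. For fixed $m\geq1$, \eqref{eq:FG} gives $F(m)\asymp n^{\binom{m+1}2-1}$. So the second difference is $\log n+O(1)$.
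\item Suppose $k\to\infty$. For $x=o(\sqrt n)$ we have $ng(x/\sqrt n)=\frac12x^2\log(n/x^2)+O(x^2)$. Moreover $k\log n=o(k^2\log(n/k^2))$. So (a) gives
$$
\ell_n(\mu):=\frac{L(k\mu)-L(k)}{k^2\log(n/k^2)}\longrightarrow\frac{\mu^2-1}2\qquad(\mu>0).
$$
The second derivatives converge as well, so $L''(x)\sim\log(n/k^2)$ uniformly for $|x-k|\leq1$.
\end{itemize}
In both cases the second difference tends to infinity, a contradiction. \qed

\begin{thm}\label{thm:lc}
There are integers $K_n\sim\kappa\sqrt n$ and $K_n'\sim\kappa\sqrt n$ such that, for all large $n$,
\begin{align*}
I_{n,k}^2\geq I_{n,k-1}I_{n,k+1}&\iff K_n<k<n-1-K_n&&(1\leq k\leq n-2),\\[5pt]
J_{n,k}^2\geq J_{n,k-1}J_{n,k+1}&\iff K_n'<k<n-K_n'&&(2\leq k\leq n-2).
\end{align*}
\end{thm}
\pf By symmetry, and by Theorem~\ref{thm:main} with $R=\sqrt n$, only the coefficients $h_k$ with $k\leq M\sqrt n$ need to be examined, for a fixed large $M$.

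We may take $\eta<\kappa$ in Lemma~\ref{lem:L}(c). The ratio $F(m)/F(m-1)$ is at least $n^2/8$ at $m=2$, and it increases while $m\leq\eta\sqrt n$. For $\eta\sqrt n\leq m\leq2M\sqrt n$ it is exponentially large in $\sqrt n$, by Lemma~\ref{lem:L}(b). Thus $F(m-1)\leq8F(m)/n^2$ for $1\leq m\leq2M\sqrt n$, and \eqref{eq:h} gives
$$
h_k=F(k)\bigl(1+O(1/n)\bigr)\qquad(1\leq k\leq2M\sqrt n).
$$

Let $D_k=\log(h_{k-1}h_{k+1}/h_k^2)$. By Lemma~\ref{lem:L}(c), $D_k>0$ for $2\leq k\leq\eta\sqrt n$. For $\eta\sqrt n\leq k\leq M\sqrt n$, Lemma~\ref{lem:L}(b) gives, uniformly,
$$
D_k=g''(k/\sqrt n)+o(1),\qquad D_{k+1}-D_k=\frac{g'''(k/\sqrt n)+o(1)}{\sqrt n}.
$$
The first formula fixes the sign of $D_k$ when $k/\sqrt n$ is away from $\kappa$. The second shows that $D_k$ is strictly decreasing near that point. So the indices with $D_k>0$ form an initial segment ending at $(\kappa+o(1))\sqrt n$. \qed

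\begin{thm}\label{thm:zeros}
Each of $I_n(t)$ and $J_n(t)$ has $(2+o(1))\sqrt n$ non-real zeros, counted with multiplicity. All but $o(\sqrt n)$ of these have modulus $2^{\pm(1+o(1))\sqrt n}$.
\end{thm}
\pf Put $m_0=0.6\sqrt n$. For large $n$, $L$ is concave on $[m_0,\infty)$. This follows from Lemma~\ref{lem:L}(b) up to $2\sqrt n$, and from the remark before \eqref{eq:sigma} beyond it. For integers $j>m_0$, let $r_j=e^{-L'(j)}<1$. These radii increase with $j$.

We first describe the terms of $\F$ with $m>m_0$. Suppose $j/\sqrt n\to\mu>0.6$, and put $a=-g''(\mu)>0$. Then
\begin{equation}\label{eq:theta}
\sum_{m>m_0}\frac{F(m)}{F(j)}(r_jz)^{m-j}\longrightarrow\vartheta(z):=\sum_{l\in\mathbb Z}e^{-al^2/2}z^l
\end{equation}
locally uniformly for $z\neq0$. The same holds if the $m$th term is weighted by $(m-1)/j$. Indeed, with $l=m-j$, each term converges by Lemma~\ref{lem:L}(b). Also $L''\leq-a/2$ on $|x-j|\leq\delta\sqrt n$ for some $\delta>0$, so concavity gives the dominating bound
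$$
L(j+l)-L(j)-lL'(j)\leq-\tfrac a4\min\{l^2,\delta\sqrt n\,|l|\}.
$$
By Jacobi's triple product identity, $\vartheta$ is positive on $|z|=1$.

Next we find where these terms overtake the first term $t$. Let $T(\mu)=g(\mu)-\mu g'(\mu)$. Then $T(0^+)=T(1)=0$ and $T'=-\mu g''$, so $T$ is negative on $(0,1)$ and positive on $(1,\infty)$. In particular $g(\mu)/\mu$ increases on $(0,1]$ from $0$ to $\log2$. Put
$$
w(x)=L(x)-(x-1)L'(x),\qquad\text{so that}\quad e^{w(j)}=F(j)r_j^{\,j-1}.
$$
We have $w(\mu\sqrt n)=nT(\mu)+o(n)$. For $x\sim\sqrt n$ we also have $w'(x)\sim(1-\log2)\sqrt n$, where $1-\log2=0.306\ldots$. Hence there is an integer $k\sim\sqrt n$ with
\begin{equation}\label{eq:k}
-0.45\sqrt n\leq w(k)\leq-0.1\sqrt n,\qquad w(k+2)\geq0.1\sqrt n .
\end{equation}
Moreover $r_k=2^{-(1+o(1))\sqrt n}$ and $r_{k+2}/r_k\to e^2/4<1.9$.

The remaining terms are negligible. For any $r=2^{-(1+o(1))\sqrt n}$,
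\begin{equation}\label{eq:small}
\sum_{2\leq m\leq m_0}mF(m)r^{m-1}\leq e^{-0.6\sqrt n}.
\end{equation}
To see this, put $\nu=m/\sqrt n$. By Lemma~\ref{lem:L}(a),
$$
n^{-1/2}\log\bigl(F(m)r^{m-1}\bigr)=m\,g(\nu)/\nu-(m-1)\log2+o(m).
$$
Since $g(\nu)/\nu\leq g(0.6)/0.6<\log2$, this is at most $-1$ once $m$ exceeds a suitable constant. For bounded $m\geq2$ it is at most $-\log2+o(1)$. This proves \eqref{eq:small}.

Fix a large $M$. We draw three conclusions for large $n$.
\begin{itemize}
\item For $0<|t|\leq r_k$, \eqref{eq:theta}--\eqref{eq:small} give $|\F(t)/t-1|<1$. So $\F$ has no zero there.

\item Let $k+2\leq j\leq M\sqrt n$ and $|t|=r_j$. Then the terms with $m\leq m_0$ contribute $o(F(j)r_j^{\,j})$. For $j=k+2$ this follows from \eqref{eq:k} and \eqref{eq:small}. For larger $j$, their absolute sum divided by $F(k+2)|t|^{k+2}$ only decreases, and $F(k+2)r_j^{\,k+2}\leq F(j)r_j^{\,j}$ by concavity. By \eqref{eq:theta} and compactness, $\F(t)/t^j$ has positive real part on this circle. Hence $\F$ has exactly $j$ zeros in $|t|<r_j$, and $\F(-r_j)$ has sign $(-1)^j$.

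\item Put $t=r_kz$ with $0.9<|z|<2$. By \eqref{eq:theta}--\eqref{eq:small},
$$
\frac{t\,(\F(t)/t)'}{kF(k)t^{k-1}}\longrightarrow\vartheta(z).
$$
By the theorems of Hurwitz and Rolle, $\F$ has $O(1)$ zeros in $[-r_{k+2},-r_k]$. It has none in $(0,1)$.
\end{itemize}
Thus $h$ has $k-O(1)$ non-real zeros in the annulus $r_k<|t|<r_{k+2}$. By symmetry their reciprocals are zeros too.

It remains to show that almost all other zeros are real. Let $K=\lfloor M\sqrt n\rfloor$. The sign changes above give $K-k-2$ zeros in $(-r_K,0)$. Apply Lemma~\ref{lem:bulk} with $R=\sqrt n$ and
$$
\lambda=L'(K)=\bigl(M^{-1}+O(M^{-3})\bigr)\sqrt n,
$$
which is admissible for large $M$. It gives $n/2-K-O(\sqrt n/M)$ zeros in $(-1,-r_K)$. So there are at least $n/2-k-O(\sqrt n/M)$ zeros in $(-1,0)$, and as many in $(-\infty,-1)$. Since $\deg h\leq n$, at most $2k+O(\sqrt n/M)$ zeros are non-real. Letting $M\to\infty$ finishes the proof. \qed

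\section{Arbitrary conjugacy classes}
Let $\mathcal C\subset\mathfrak S_n$ be the conjugacy class with $c_i$ cycles of length $i$. Let
$$
f_i(x)=\frac1i\sum_{d\mid i}\mu(d)x^{i/d},
$$
where $\mu$ here denotes the M\"obius function. By \cite{GR} (see also \cite{Fulman}), the polynomial $\sum_{\pi\in\mathcal C}t^{1+\d(\pi)}$ is the numerator of
\begin{equation}\label{eq:GR}
\prod_{i\geq1}\binom{f_i(x)+c_i-1}{c_i}.
\end{equation}
Fixed points can produce zeros of modulus comparable to $n$ in \eqref{eq:GR}. Nevertheless, they do not enter the bound below.

\begin{thm}\label{thm:class}
There is an absolute constant $C$ with the following property. Let $\mathcal C$ be any conjugacy class other than the identity, and put
$$
N=n-c_1,\qquad R=\max_{i\geq2}c_i^{1/i}\leq\sqrt N,\qquad \sum_{\pi\in\mathcal C}t^{1+\d(\pi)}=\sum_kh_kt^k .
$$
Then this polynomial has degree at most $N+1$ and at most $CR$ non-real zeros, and
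$$
h_k^2\geq h_{k-1}h_{k+1}>0\qquad(CR\leq k\leq N-CR).
$$
\end{thm}
\pf Let $P$ be the product of the factors of \eqref{eq:GR} with $i\geq2$. It has degree $N$, and $P(0)=0$. If $|x|\geq3$ and $i\geq2$, then
$$
|if_i(x)-x^i|\leq\tfrac32|x|^{i/2}\leq\tfrac12|x|^i.
$$
So a zero of $f_i(x)+l$, with $0\leq l<c_i$, satisfies $|x|<3$ or $|x|^i\leq2ic_i\leq2^ic_i$. Hence all zeros of $P$ have modulus at most $3R$.

Let $Q_j(x)=\binom{x+j-1}j$, and let $\F_j$ and $h^{(j)}$ be the series and the numerator of $PQ_j$. By \eqref{eq:GR} each $h^{(j)}$ has nonnegative coefficients, and $h^{(c_1)}$ is the polynomial in the theorem. From $(j+1)Q_{j+1}=(x+j)Q_j$ we get $(j+1)\F_{j+1}=t^{1-j}(t^j\F_j)'$, that is,
\begin{equation}\label{eq:rec}
(j+1)h_k^{(j+1)}=(k+j)h_k^{(j)}+(N+2-k)h_{k-1}^{(j)}.
\end{equation}
This shows that $\deg h^{(j)}\leq N+1$. Since $t^j\F_j$ vanishes at $0$, Rolle's theorem shows that the number of distinct negative zeros does not decrease with $j$. Theorem~\ref{thm:main}(i), applied to $P$, now gives the bound on non-real zeros.

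For log-concavity, let $k_0=\lceil C_1R\rceil$ and $k_1=\lfloor N-C_1R\rfloor$, with $C_1$ a large absolute constant. By Theorem~\ref{thm:main}(ii), $h^{(0)}$ is positive on $[k_0-1,k_1+1]$ and log-concave on $[k_0,k_1]$. We show that the same holds for every $h^{(j)}$. Positivity is preserved by \eqref{eq:rec}. By enlarging $C$ we may assume that $N$ is large. We use induction on $j$ and distinguish two cases.
\begin{itemize}
\item For $k_0<k\leq k_1$ we use the argument of Kurtz~\cite{Kurtz}. Write $a_l=h_l^{(j)}$, $p=k+j$ and $q=N+2-k$. By induction $a_{k-1}a_{k+1}\leq a_k^2$ and $a_{k-2}a_k\leq a_{k-1}^2$, and hence $a_{k-2}a_{k+1}\leq a_{k-1}a_k$. Therefore
\begin{align*}
&\bigl((p-1)a_{k-1}+(q+1)a_{k-2}\bigr)\bigl((p+1)a_{k+1}+(q-1)a_k\bigr)\\[5pt]
&\qquad\leq(pa_k+qa_{k-1})^2-(a_k-a_{k-1})^2 .
\end{align*}
By \eqref{eq:rec}, $h^{(j+1)}$ is log-concave at $k$.

\item At $k_0$ we argue directly, for all $j$ at once. Let $|k-k_0|\leq1$, so that $k=O(\sqrt N)$, and let $0\leq l\leq k$. By Lemma~\ref{lem:edge} and \eqref{eq:sigma}, $|P(k-l)|\leq P(k)e^{-lN/(2k)}$. Also
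$$
Q_j(k-l)\leq\Bigl(\frac k{k+j}\Bigr)^lQ_j(k),\qquad(N+j+1)\frac k{k+j}\leq N+1.
$$
So in the sum \eqref{eq:h} for $PQ_j$, the $l$th term is at most $\bigl((N+1)e^{-N/(2k)}\bigr)^l/l!$ times the first, in absolute value. Thus $h_k^{(j)}=P(k)Q_j(k)(1+o(1))$ as $N\to\infty$, uniformly in $j$. Now $Q_j$ is log-concave on the positive integers, and Lemma~\ref{lem:edge} gives
$$
P(k_0-1)P(k_0+1)\leq e^{-N/(2k_0^2)}P(k_0)^2 .
$$
Since $N/k_0^2$ is bounded below by a positive constant, $h^{(j)}$ is log-concave at $k_0$.
\end{itemize}
The induction is complete. \qed

\begin{rmk}
The fixed-point free involutions have $R=\sqrt{n/2}$. So Theorems~\ref{thm:lc} and~\ref{thm:zeros} show that neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:class} remains true with $o(R)$ in place of $CR$. At the other extreme, if no cycle length greater than $1$ is repeated, then $R=1$ and the number of exceptions is bounded independently of $n$.
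\end{rmk}

\section{Further remarks and open problems}
Theorems~\ref{thm:main} and~\ref{thm:class} hold for every $n$, but we have not computed their constants. Theorems~\ref{thm:lc} and~\ref{thm:zeros} are proved only for large $n$. The following repaired form of Brenti's conjecture is therefore established for all but finitely many $n$.

\begin{conj}
For every $n$, the sequence $I_{n,k}$ is log-concave at each $k$ with $\sqrt n\leq k\leq n-1-\sqrt n$.
\end{conj}

It would be worthwhile to find the best constants in Theorem~\ref{thm:main}. One may also ask which conjugacy classes have no exceptions at all. For log-concavity, Theorem~\ref{thm:class} reduces this question to $O(R)$ inequalities at each end.

Two problems on the $\gamma$-coefficients of $I_n(t)$ are not solved here. One is the combinatorial interpretation requested in \cite{GZ}. The other is the $q$-analogue conjectured by Dilks (see \cite[Conjecture~5.2]{Wang}).

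\begin{thebibliography}{99}\small
\bibitem{BBS} M. Barnabei, F. Bonetti and M. Silimbani, The descent statistic on involutions is not log-concave, European J. Combin. 30 (2009), 11--16.
\bibitem{BS} M. Beck and A. Stapledon, On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series, Math. Z. 264 (2010), 195--207.
\bibitem{BFJ} P. Br\"and\'en, L. Ferroni and K. Jochemko, Preservation of inequalities under Hadamard products, arXiv:2408.12386.
\bibitem{Brenti} F. Brenti, Unimodal, log-concave and P\'olya frequency sequences in combinatorics, Mem. Amer. Math. Soc. 81 (1989), no.~413.
\bibitem{BW} F. Brenti and V. Welker, The Veronese construction for formal power series and graded algebras, Adv. in Appl. Math. 42 (2009), 545--556.
\bibitem{DF} J. D\'esarm\'enien and D. Foata, Fonctions sym\'etriques et s\'eries hyperg\'eom\'etriques basiques multivari\'ees, Bull. Soc. Math. France 113 (1985), 3--22.
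\bibitem{Dukes} W. M. B. Dukes, Permutation statistics on involutions, European J. Combin. 28 (2007), 186--198.
\bibitem{Fulman} J. Fulman, The distribution of descents in fixed conjugacy classes of the symmetric groups, J. Combin. Theory Ser. A 84 (1998), 171--180.
\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, J. Combin. Theory Ser. A 64 (1993), 189--215.
\bibitem{GZ} V. J. W. Guo and J. Zeng, The Eulerian distribution on involutions is indeed unimodal, J. Combin. Theory Ser. A 113 (2006), 1061--1071.
\bibitem{KL} G. B. Kim and S. Lee, Central limit theorem for descents in conjugacy classes of $S_n$, arXiv:1803.10457.
\bibitem{Kurtz} D. C. Kurtz, A note on concavity properties of triangular arrays of numbers, J. Combin. Theory Ser. A 13 (1972), 135--139.
\bibitem{OR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions, Ann. Probab. 13 (1985), 299--306.
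\bibitem{RS} Q. I. Rahman and G. Schmeisser, Analytic Theory of Polynomials, Oxford University Press, 2002.
\bibitem{Sobolev} S. L. Sobolev, On the roots of Euler polynomials, Soviet Math. Dokl. 18 (1977), 935--938.
\bibitem{Strehl} V. Strehl, Symmetric Eulerian distributions for involutions, S\'em. Lothar. Combin. 1, Strasbourg, 1980.
\bibitem{Wagner} D. G. Wagner, Total positivity of Hadamard products, J. Math. Anal. Appl. 163 (1992), 459--483.
\bibitem{Wang} D. Wang, The Eulerian distribution on involutions is indeed $\gamma$-positive, arXiv:1808.08481.
\end{thebibliography}
\end{document}
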